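\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf The Euler Characteristic of the Moduli\\ of Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the orbifold Euler characteristic of the moduli stack of elliptic
surfaces with a section and only nodal singular fibers, over base curves of
any genus. In every genus the generating function is a rational function on
one fixed curve of genus one. For elliptic K3 surfaces the Euler
characteristic is $569221/24$. We also find the asymptotics in every genus.
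The proof combines a character formula for Hurwitz spaces with recursion
relations for orthogonal polynomials.
\end{abstract}

\bigskip

An elliptic surface with a section whose singular fibers are all irreducible
and nodal has $12n$ such fibers, for some integer $n$. For $n\geq1$ let
${\cal E}_{g,n}$ be the moduli stack of these surfaces over smooth curves of
genus $g$, the base curve being allowed to vary. We write $\chi_{g,n}$ for its
orbifold Euler characteristic.\footnote{This is the integral of
$1/|{\rm Aut}|$ over the coarse space with respect to the ordinary Euler
characteristic. It is additive, and it can be computed by integrating along
the fibers of a morphism.} For moduli of curves the corresponding numbers are
given by the Harer--Zagier formula $\chi({\cal M}_{g,1})=\zeta(1-2g)$
\cite{hz}. For elliptic surfaces the topology is well understood when the
singular fibers are allowed to collide. For example, the stack of all
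semistable fibrations over a fixed $\PP^1$ has class
${\mathbb L}^{10n+1}-{\mathbb L}^{10n-1}$ \cite{hp}, and its cohomology is
studied in \cite{bps}. Much less is known once collisions are excluded. This is
the case of Lefschetz fibrations, which is the one relevant to braid monodromy
and to mapping class groups (cf.\ \cite{lo,fl}). The space ${\cal E}_{0,1}$ has
been described in detail \cite{hl,v}, but as far as we know none of the numbers
$\chi_{g,n}$ has been computed.

In this paper we determine all of them. Let ${\cal H}_{g,m}$ be the stack of
connected genus $g$ covers $j:C\to\PP^1$ of degree $6m$ which are unramified
over $\infty$, and whose ramification indices are divisible by 3 over $0$ and
by 2 over $1728$. Put
\[
h_{g,m}=\chi({\cal H}_{g,m}),\qquad
G_g(T)=\sum_{m\geq1}6m(6m-1)\,h_{g,m}\,T^m .
\]
Lemma~\ref{L:j} shows that $\chi_{g,n}=2^{2g-1}h_{g,2n}$, so the even terms of
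$G_g$ give the numbers we want.

\begin{theorem}\label{T:main}
Let ${\cal C}$ be the curve of genus one defined by
\begin{equation}\label{curve}
(4k-1)X^2-2k(k^2-k+3)X+k(k+2)=0 .
\end{equation}
The function
\begin{equation}\label{T}
T=\frac{k(k+2)^3}{1728\,X^2\,(k-1)^3\,(2X-k-1)^3}
\end{equation}
is a local coordinate on ${\cal C}$ at the point $(k,X)=(-2,0)$. For every $g$,
the series $G_g(T)$ is the expansion at this point of a rational function on
${\cal C}$, which is given by an explicit recursion in $g$. In genus zero,
\begin{equation}\label{G0}
G_0=\frac{3X-k-2}{6\,(2X-k-1)}=-10\,T+902\,T^2-139366\,T^3+26184166\,T^4-\cdots .
\end{equation}
In particular $\chi_{0,1}=41/12$ for rational elliptic surfaces, and
$\chi_{0,2}=569221/24$ for elliptic K3 surfaces.
\end{theorem}

To state the asymptotics, define $\nu_0=1$ and
\begin{equation}\label{PI}
\nu_g=\frac{(5g-4)(5g-6)}{48}\,\nu_{g-1}-\frac12\sum_{0<i<g}\nu_i\,\nu_{g-i},
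\qquad t_g=-\frac{2^{2-g}\,\nu_g}{\Gamma\big(\frac{5g-1}{2}\big)} .
\end{equation}
The $\nu_g$ are the coefficients of the formal solution of the Painlev\'e I
equation. They are negative for $g\geq1$, by induction, so all $t_g$ are
positive. The $t_g$ are the constants of Bender and Canfield for the number of
maps on a surface \cite{bc,glm}; one has $t_0=2/\sqrt\pi$ and $t_1=1/24$.

\begin{theorem}\label{T:asy}
There are algebraic numbers $\rho\approx8.59\cdot10^4$ and
$\gamma\approx1.66\cdot10^4$, given in {\rm(\ref{const})}, such that for every
$g\geq0$
\[
\chi_{g,n}\,\sim\,\tfrac12\,t_g\,\gamma^{g-1}\,n^{(5g-7)/2}\,\rho^{\,n}
\qquad\mbox{as }\ n\to\infty .
\]
\end{theorem}

These theorems also compute ordinary Euler characteristics. For $g=0$, mark
three singular fibers and place them over $0,1,\infty$. The only nontrivial
automorphism left is the fiberwise involution. Hence the coarse moduli space of
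the marked surfaces has Euler characteristic
$2\cdot12n(12n-1)(12n-2)\,\chi_{0,n}$. This is $9020$ for $n=1$ and $576051652$
for K3 surfaces. By Theorem~\ref{T:asy}, the sum of its Betti numbers is at
least a positive constant times $\rho^n/\sqrt n$.

\medskip

The paper has four sections. Section 1 expresses the numbers $h_{g,m}$ as a sum
over partitions, using an idea of Cordes, Moore and Ramgoolam \cite{cmr}. In
section 2 we identify this sum with a Hankel determinant and derive a closed
system of recursion relations. Section 3 solves that system and proves
Theorem~\ref{T:main}. In section 4 we locate the dominant singularity of $G_g$
and prove Theorem~\ref{T:asy}.


\section{Character Formula for Euler Characteristics}

This section reduces the problem to a sum over partitions. An object of
${\cal E}_{g,n}$ is the same as a curve $C$ with a line bundle $L$ of degree
$n$ and sections $p\in H^0(L^4)$, $q\in H^0(L^6)$ such that
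$\Delta=4p^3+27q^2$ has only simple zeros \cite{mi}. The sections $p$ and $q$
then have no common zero, and $j=1728\cdot4p^3/\Delta$ is a cover in
${\cal H}_{g,2n}$.

\begin{lemma}\label{L:j}
Every cover in ${\cal H}_{g,m}$ is the $j$-invariant of a triple
$({\cal K},p,q)$, unique up to unique isomorphism, where ${\cal K}$ is a line
bundle of degree $m$ and $p\in H^0({\cal K}^2)$, $q\in H^0({\cal K}^3)$ have no
common zero. Moreover $\chi_{g,n}=2^{2g-1}h_{g,2n}$.
\end{lemma}

\pf Write $j^*(0)=3P$ and $j^*(1728)=2Q$. For any such triple, $P$ and $Q$ are
the divisors of $p$ and $q$. The rational section $q/p$ identifies ${\cal K}$
with ${\cal O}(Q-P)$, and then both $p$ and $q$ become the function
$27j/(4(1728-j))$. Conversely, these formulas define a triple. So the fiber of
${\cal E}_{g,n}\to{\cal H}_{g,2n}$ is the groupoid of square roots of
${\cal K}$. It has $2^{2g}$ isomorphism classes, each with two automorphisms.
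\epf

Now consider all covers of $\PP^1$ which are unramified over $\infty$. Let
$a_i,b_i$ $(i\geq1)$ be variables. The {\em weight} of a cover is the product
of a factor $a_i$ for each point of index $i$ over $1728$ and a factor $b_i$
for each point of index $i$ over $0$. Let $\chi_{g,d}(a,b)$ be the weighted
orbifold Euler characteristic of the stack of connected covers of genus $g$ and
degree $d$. It is a polynomial in the $a_i$ and $b_i$.

Denote by $s_\lambda(Na)$ the Schur function evaluated at the power sums
$Na_1,Na_2,\dots$, and by $c(\Box)$ the content of a box of $\lambda$. Set
\[
Z(t;a,b)=\sum_\lambda t^{|\lambda|}\,s_\lambda(Na)\,s_\lambda(Nb)
\prod_{\Box\in\lambda}\frac{N}{N+c(\Box)} .
\]
The next result adapts the argument of \cite{cmr} to a target with three
special points. The same series counts monotone double Hurwitz numbers with
signs \cite{ggn}.

\begin{prop}\label{P:char}
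After expanding in $1/N$, we have
\[
\log Z(t;a,b)=\sum_{g\geq0,\ d\geq1}N^{2-2g}\,t^d\,\chi_{g,d}(a,b).
\]
\end{prop}

\pf We compute the weighted Euler characteristic of the stack of possibly
disconnected covers $C\to\PP^1$ of degree $d$, with the additional weight
$N^{\chi(C)}$. Stratify by the number $l$ of branch points in
$\PP^1\setminus\{0,1728,\infty\}$. The space of $l$ unordered points there has
Euler characteristic $\binom{-1}{l}=(-1)^l$. Covers with given branch points
correspond to solutions of $\sigma\sigma'\tau_1\cdots\tau_l=1$ in $S_d$ with
all $\tau_i\neq1$, each counted with weight $1/d!$. Let ${\rm cyc}$ denote the
number of cycles, and put $|\tau|=d-{\rm cyc}(\tau)$. By the Riemann--Hurwitz
formula, $\chi(C)={\rm cyc}(\sigma)+{\rm cyc}(\sigma')-\sum|\tau_i|$.

Put $\Omega=\sum_\tau N^{-|\tau|}\tau$. Since
$\sum_l(-1)^l(\Omega-1)^l=\Omega^{-1}$, the required Euler characteristic is
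$1/d!$ times the coefficient of the identity in
\[
\Big(\sum_\sigma N^{{\rm cyc}(\sigma)}a_\sigma\,\sigma\Big)
\Big(\sum_{\sigma'} N^{{\rm cyc}(\sigma')}b_{\sigma'}\,\sigma'\Big)\,\Omega^{-1}.
\]
Here $a_\sigma$ and $b_{\sigma'}$ are the products of the weights of the cycles.
On the irreducible representation $\lambda$, the first two factors act by
$d!\,s_\lambda(Na)/\dim\lambda$ and $d!\,s_\lambda(Nb)/\dim\lambda$, and
$\Omega$ acts by $\prod(1+c(\Box)/N)$ \cite{j}. The coefficient of the identity
in a central element is the sum of its eigenvalues weighted by
$(\dim\lambda)^2/d!$. This gives the coefficient of $t^d$ in $Z$. Taking the
logarithm selects the connected covers. \epf

The numbers $h_{g,m}$ arise when $a_i$ and $b_i$ are the indicator functions of
$2\mid i$ and of $3\mid i$. It will be useful to deform these values. Given
$\zeta_0,\zeta_1,\zeta_2$, write $\av{f}=\frac13\sum_if(\zeta_i)$. Put
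$\epsilon=1/N$ and
\[
F=\epsilon^2\log Z(u;a,b)\qquad\mbox{with}\qquad
a_i=\tfrac12(1+s),\quad b_i=\av{\zeta^i}\quad\mbox{for all }i.
\]
Each coefficient of $F$ as a series in $u$ is a polynomial in $s$ and the
$\zeta_i$, and a rational function of $N$. By Proposition~\ref{P:char},
\begin{equation}\label{F}
F=\sum_{g\geq0}\epsilon^{2g}F_g,\qquad F_g\in\C[s,\zeta_0,\zeta_1,\zeta_2][[u]],
\qquad F=\tfrac12u(1+s)\av{\zeta}+O(u^2).
\end{equation}

\begin{lemma}\label{L:shift}
If $s=0$ and the $\zeta_i$ are the cube roots of unity, then
$F_g=\sum_mh_{g,m}(u/2)^{6m}$. Hence $u^2\partial_u^2F_g=G_g(T)$ with
$T=(u/2)^6$.
\end{lemma}

\pf Let ${\sf A},{\sf B}$ be $N\times N$ matrices, and put
$Na_i={\rm Tr}\,{\sf A}^i$ and $Nb_i={\rm Tr}\,{\sf B}^i$. The character
expansion of the unitary integral \cite{iz} says that, modulo $t^{N+1}$,
\[
Z(t;a,b)=\int_{U(N)}e^{Nt\,{\rm Tr}({\sf A}U{\sf B}U^{-1})}\,dU .
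\]
Take $N$ divisible by 6. Let ${\sf B}$ have each cube root of unity as an
eigenvalue $N/3$ times, and let $\Pi$ be a projection of rank $N/2$. The choice
${\sf A}=2\Pi-1$ gives the generating function of the $h_{g,m}$. Since
${\rm Tr}\,{\sf B}=0$, the integral does not change if we replace
$(t,{\sf A})$ by $(2t,\Pi)$, and this gives $\exp(N^2F)$ at $u=2t$, $s=0$. For
each power of $t$, the two coefficients are rational functions of $N$ which
agree for infinitely many $N$, so they are equal. \epf


\section{Recursion Relations}

In this section we derive a closed system of equations for certain derivatives
of $F$. The auxiliary quantities below are those of the ladder operator method
\cite{ci}. Expanding such relations in $1/N$ goes back to \cite{biz}.

Let $N$ be a positive multiple of 3 and put $z=Nu$. For a rational function
$f(y)$ define
\[
\ell(f)=\frac1{2\pi i}\oint f(y)\,W(y)\,dy,\qquad
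W(y)=e^{zy}\prod_{i=0}^2(y-\zeta_i)^{-N/3},
\]
where the contour is a large circle. We regard $\ell(f)$ as a power series in
$u$. Let $D_M=\det\big(\ell(y^{i+i'})\big)_{0\leq i,i'<M}$ and $s_M=2M/N-1$.

\begin{lemma}\label{L:hankel}
For $0\leq M\leq N$ we have
\[
D_M=C_{M,N}\,z^{M(N-M)}\sum_\lambda z^{|\lambda|}\,
\frac{s_\lambda(1^M)\,s_\lambda(Nb)}{\prod_{\Box}(N+c(\Box))},
\]
where $\lambda$ has at most $M$ rows and $C_{M,N}$ is a nonzero constant.
Modulo $u^{N+1}$, the sum equals $\exp\big(N^2F|_{s=s_M}\big)$.
\end{lemma}

\pf Let ${\sf h}_r$ be the complete symmetric functions of the $\zeta_i$, each
repeated $N/3$ times. Then $\ell(y^i)=\sum_r{\sf h}_{r+i+1-N}\,z^r/r!$, and
$D_M$ is the Wronskian in $z$ of $\ell(1),\dots,\ell(y^{M-1})$. Expand it by
the Cauchy--Binet formula over the exponents $r_i=\lambda_i+N-i$, for
$1\leq i\leq M$. The determinant of the coefficients is $s_\lambda(Nb)$, by the
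Jacobi--Trudi identity. The Wronskian of the monomials $z^{r_i}/r_i!$ is
\[
(-1)^{\binom M2}\,z^{M(N-M)+|\lambda|}\prod_{i<i'}(r_i-r_{i'})\Big/\prod_ir_i!\,.
\]
Now use $\prod_{i<i'}(r_i-r_{i'})=s_\lambda(1^M)\prod_{i<M}i!$ and
$\prod_i r_i!=\prod_i(N-i)!\,\prod_\Box(N+c(\Box))$. The last assertion is the
definition of $F$, because $Na_i=M$ when $s=s_M$. \epf

Put ${\cal F}=\frac14(1-s^2)\log u+F$, and write $f^\pm=f(s\pm\epsilon)$. For
$\zeta$ equal to one of $\zeta_0,\zeta_1,\zeta_2$, define
\[
{\bf w}=\frac{\partial_u{\cal F}^+-\partial_u{\cal F}^-}{\epsilon},\quad
{\bf R}=4\,\partial_u^2{\cal F},\quad
{\bf A}=3\,\frac{\partial_\zeta F^+-\partial_\zeta F^-}{\epsilon},\quad
{\bf B}=6\,\partial_\zeta\partial_uF-1 .
\]
Thus ${\bf A}$ and ${\bf B}$ have three components each. By (\ref{F}), all
these series contain only even powers of $\epsilon$.

\begin{prop}\label{P:rec}
The following relations hold:
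\begin{align}
\tfrac12({\bf B}^++{\bf B}^-)&=(\zeta-{\bf w})\,{\bf A},\label{r1}\\
{\bf B}^2-1&={\bf R}\,{\bf A}^+{\bf A}^-,\label{r2}\\
\av{{\bf A}}=u,\qquad \av{{\bf B}}&=s.\label{r3}
\end{align}
\end{prop}

\pf Since $D_M\neq0$ for $M\leq N$, there are monic orthogonal polynomials
$\pi_M=y^M+\kappa_My^{M-1}+\cdots$ for $\ell$, with
$\eta_M=\ell(\pi_M^2)=D_{M+1}/D_M$ for $M<N$. They satisfy
\begin{equation}\label{three}
y\,\pi_M=\pi_{M+1}+\hat w_M\pi_M+\hat R_M\pi_{M-1},
\end{equation}
where $\hat w_M=\kappa_M-\kappa_{M+1}$ and $\hat R_M=\eta_M/\eta_{M-1}$. Set
\[
\hat A_M=\frac1{\eta_M}\,\ell\Big(\frac{\pi_M^2}{y-\zeta}\Big),\qquad
\hat B_M=\frac1{\eta_{M-1}}\,\ell\Big(\frac{\pi_M\pi_{M-1}}{y-\zeta}\Big).
\]
Differentiating $\ell(\pi_M^2)=\eta_M$ and $\ell(\pi_M\pi_{M-1})=0$ with
respect to $z$ and $\zeta$ gives
\[
\partial_z\log\eta_M=\hat w_M,\quad \partial_z\kappa_M=-\hat R_M,\quad
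\partial_\zeta\log\eta_M=\tfrac N3\hat A_M,\quad
\partial_\zeta\kappa_M=-\tfrac N3\hat B_M .
\]
In particular $\kappa_M=-\partial_z\log D_M$. By Lemma~\ref{L:hankel}, up to an
order in $u$ which tends to infinity with $N$, we therefore have
\[
{\bf w}(s_M+\epsilon)=\hat w_M,\quad {\bf A}(s_M+\epsilon)=\hat A_M,\quad
{\bf R}(s_M)=4\hat R_M,\quad {\bf B}(s_M)=2\hat B_M-1 .
\]

Let $1\leq M\leq N-2$. Multiply (\ref{three}) by $\pi_M/(y-\zeta)$ and apply
$\ell$. This gives $\hat B_{M+1}+\hat B_M-1=(\zeta-\hat w_M)\hat A_M$, which is
(\ref{r1}) at $s=s_M+\epsilon$. Next put $c_M=\ell(\pi_M/(y-\zeta))$.
Orthogonality gives
\[
\eta_M\hat A_M=\pi_M(\zeta)\,c_M,\qquad
\eta_{M-1}\hat B_M=\pi_{M-1}(\zeta)\,c_M=\eta_{M-1}+\pi_M(\zeta)\,c_{M-1}.
\]
Hence $\hat B_M(\hat B_M-1)=\hat R_M\hat A_M\hat A_{M-1}$, which is (\ref{r2})
at $s=s_M$. Finally, the derivatives of $\pi_M^2W$ and $\pi_M\pi_{M-1}W$ with
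respect to $y$ have integral zero. This gives $N\av{\hat A_M}=z$ and
$N\av{\hat B_M}=M$, which is (\ref{r3}).

In each relation, the coefficient of a fixed power of $u$ is a polynomial in
$s$ and a rational function of $N$. We have verified it at $N-2$ values of $s$
for every large $N$ divisible by 3, so it holds identically. \epf

From now on the $\zeta_i$ are the cube roots of unity. We write
${\bf w}=w+\sum_{g\geq1}\epsilon^{2g}w_g$, and similarly for ${\bf R}$,
${\bf A}$ and ${\bf B}$. Put $\xi=\zeta-w$. At $\epsilon=0$ the relations become
\begin{equation}\label{lead}
A^2(\xi^2-R)=1,\qquad B=\xi A,\qquad u=\av{A},\qquad s=\av{\xi A}.
\end{equation}
Let $V$ be the affine surface with coordinates $w$, $R$ and the three
components of $A$, defined by the first equation. It is \'etale over the
$(w,R)$-plane. The other equations define $B$, $u$ and $s$ as functions on $V$.
Since $dA=A^3(\xi\,dw+\frac12dR)$, we get
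\begin{equation}\label{jac}
du=I_1\,dw+\tfrac12I_0\,dR,\qquad ds=R\,I_0\,dw+\tfrac12I_1\,dR,
\end{equation}
where $I_0=\av{A^3}$ and $I_1=\av{\xi A^3}$. Put $J=I_1^2-R\,I_0^2$ and
${\cal O}=\C[V][1/J]$. By (\ref{jac}), $u$ and $s$ are local coordinates
wherever $J\neq0$, so $\partial_s$ is a derivation of ${\cal O}$.

\begin{prop}\label{P:ring}
For every $g\geq1$, the series $w_g,R_g,A_g,B_g$ are the values of elements of
${\cal O}$ on the genus zero series $(w,R,A)$.
\end{prop}

\pf By (\ref{F}), the genus zero series begin with
\[
w=-s/u+\cdots,\qquad R=-(1-s^2)/u^2+\cdots,\qquad A=u+O(u^2).
\]
Hence $J=u^4+O(u^5)$ is a unit of $\C[s]((u))$. So evaluation on these series is
defined on ${\cal O}$, and it commutes with $\partial_s$. The coefficient of
$\epsilon^{2g}$ in Proposition~\ref{P:rec} reads
\begin{equation}\label{lin}
B_g-\xi A_g+A\,w_g=\varphi,\qquad 2BB_g-2RAA_g-A^2R_g=\psi,\qquad
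\av{A_g}=\av{B_g}=0 .
\end{equation}
Here $\varphi$ and $\psi$ are polynomials in the terms of lower genus and their
$s$-derivatives. The first two equations give
\begin{equation}\label{Ag}
A_g=A^3\big(\xi w_g+\tfrac12R_g\big)+\tfrac12A\psi-\xi A^2\varphi,\qquad
B_g=\xi A_g-Aw_g+\varphi .
\end{equation}
The last two then form a linear system for $w_g$ and $\frac12R_g$. Its matrix
is that of (\ref{jac}), with determinant $J$. The proposition follows by
induction on $g$. \epf


\section{Proof of Theorem~\ref{T:main}}

We now set $s=0$ and solve (\ref{lead}). By Lemma~\ref{L:shift} and the
definition of ${\bf R}$,
\begin{equation}\label{GR}
G_0=\tfrac14(1+u^2R),\qquad G_g=\tfrac14u^2R_g\quad(g\geq1).
\end{equation}
Since $\av{A}=u$ and $\av{\zeta A}=uw$, we can write
$A=u(1+\beta\zeta+w\zeta^2)$ for a series $\beta$. Put $c=w^2-R$. The first
equation of (\ref{lead}) says that
\[
u^2(1+\beta y+wy^2)^2(y^2-2wy+c)\equiv1\pmod{y^3-1}.
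\]
Comparing the coefficients of $y$, $y^2$ and $1$, we obtain
\begin{align}
c\,(2\beta+w^2)&=\beta(4w^2-\beta),\label{e1}\\
c\,(\beta^2+2w)&=2\beta w+2w^3-1,\label{e2}\\
c\,(1+2\beta w)&=u^{-2}+2w\beta^2-2\beta+3w^2.\label{e3}
\end{align}
From $A=u+O(u^2)$ we know that $\beta$ and $w$ are $O(u)$. The three equations
then give $c=u^{-2}+\cdots$, $w=-\frac12u^2+\cdots$ and
$\beta=-\frac18u^4+\cdots$. Define
\[
k=w^2/\beta,\qquad X=\beta w,\qquad\mbox{so that}\qquad w^3=kX .
\]
At $u=0$ we have $(k,X)=(-2,0)$. Equation (\ref{e1}) becomes
\begin{equation}\label{c}
c\,(k+2)=\beta\,(4k-1),
\end{equation}
so $k+2$ is not identically zero. Eliminating $c$ from (\ref{e1}) and
(\ref{e2}) gives
\[
-\beta^4+4\beta^3w^2+2\beta w^3-6\beta^2w+2\beta-2w^5+w^2=0 .
\]
Multiplied by $w^4/X^2$, this is (\ref{curve}). The discriminant of
(\ref{curve}) with respect to $X$ is $4k(k-1)^2(k^3+6k+2)$, so ${\cal C}$ is
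irreducible of genus one. Next, (\ref{e3}) and (\ref{c}) give
\begin{equation}\label{E}
w=u^2E,\qquad\mbox{where}\qquad E=\frac{3X(k-1)(2X-k-1)}{k+2}.
\end{equation}
Thus $u^6=kX/E^3$, which is (\ref{T}). Similarly
\begin{equation}\label{H}
H:=-u^2R=\frac{wc-w^3}{E}=\frac{1-k}{3\,(2X-k-1)} .
\end{equation}
Since $G_0=\frac14(1-H)$, this proves the first equality in (\ref{G0}).

In the local coordinate $v=(k+2)/72$ at $(-2,0)$, one finds
\begin{align*}
X&=4v\,(1+41v+1150v^2+26837v^3+\cdots),\\
v/T&=1-146v+5901v^2+11314v^3+\cdots,\\
G_0&=-10v-558v^2-30132v^3-1599750v^4-\cdots .
\end{align*}
So $T$ is a local coordinate, and Lagrange inversion gives the expansion in
(\ref{G0}). By Lemma~\ref{L:j},
\[
\chi_{0,1}=\frac{902}{2\cdot12\cdot11}=\frac{41}{12},\qquad
\chi_{0,2}=\frac{26184166}{2\cdot24\cdot23}=\frac{569221}{24}.
\]

Now let $g\geq1$. By (\ref{c}) and (\ref{E}), the series $w$, $R$ and $A$ lie in
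the field $\C(k,X,u)$. By Proposition~\ref{P:ring} and (\ref{GR}), so does
$G_g$. As $u^6=64T$ belongs to $\C(k,X)$, we can write
$G_g=\sum_{i=0}^5f_iu^i$ with $f_i\in\C(k,X)\subset\C((u^6))$. But $G_g$ is a
series in $u^6$, so $G_g=f_0$. The recursion which computes it is (\ref{lin}).
\epf

The first coefficient can be checked independently. A binary sextic with
distinct roots is a cube plus a square in 40 essentially different ways, as
Clebsch showed (cf.\ \cite{v}). Hence
$h_{0,1}=40\,\chi({\cal M}_{0,6})/6!=-\frac13$, in agreement with the term
$-10T$ of $G_0$.


\section{Proof of Theorem~\ref{T:asy}}

We need three facts: the signs of the coefficients of $G_0$, the position of
the critical points of $T$, and the leading term of $G_g$ at the nearest one.
The first comes from the argument which gives the sign of the Euler
characteristic of a very affine variety (cf.\ \cite{fk,hu}).

\begin{lemma}\label{L:sign}
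$(-1)^mh_{0,m}\geq0$ for all $m$.
\end{lemma}

\pf Put $d=6m$. By Lemma~\ref{L:j}, a cover in ${\cal H}_{0,m}$ is a pair of
binary forms $(p,q)$ of degrees $2m$ and $3m$ with $\Delta$ squarefree, modulo
the four-dimensional group ${\rm Aut}(\PP^1,{\cal O}(m))$. Order the roots of
$\Delta$, move the first three to $0,1,\infty$, and require $\Delta$ to be the
monic polynomial with the resulting finite roots. This defines a closed
subvariety $Y\subset\C^{5m+2}\times{\cal M}_{0,d}$ with
$\chi(Y)=6\cdot d!\,h_{0,m}$. It is affine. It is also smooth of dimension
$5m-2$, being a fiber of an equivariant map from a smooth variety to a
homogeneous space of dimension four.

A tangent vector $(p',q')$ to a fiber of $Y\to{\cal M}_{0,d}$ satisfies
$12p^2p'+54qq'=0$. Since $p$ and $q$ are coprime, $q$ divides $p'$, so $p'=0$
by degree and then $q'=0$. Now ${\cal M}_{0,d}$ is a closed subvariety of an
algebraic torus. Thus $Y$ has a quasi-finite affine morphism to a torus. The
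direct image of $\C_Y[5m-2]$ under such a morphism is perverse
\cite[4.1.3]{bbd}, and a perverse sheaf on a torus has nonnegative Euler
characteristic \cite{fk}. Hence $(-1)^{5m-2}\chi(Y)\geq0$. \epf

For a point of $V$, choose a square root $r$ of $R$ and put
\[
y_\pm=w\pm r,\qquad S(y)=\Big\langle\frac{A}{\zeta-y}\Big\rangle,\qquad
S_\pm=S(y_\pm)=I_1\pm rI_0 .
\]
Then $J=S_+S_-$. When $s=0$, expanding at $y=\infty$ gives
\begin{equation}\label{S}
S(y)=u\,\frac{y^2+wy+\beta}{1-y^3}.
\end{equation}
Let $\D$ be the disc $|H-1|\leq\frac13$, with $H$ as in (\ref{H}).

\begin{lemma}\label{L:disc}
The branch of ${\cal C}$ through $(-2,0)$ extends holomorphically over $\D$, and
$T$ is holomorphic there. There is a real point $H_*\approx0.6806$ in the
interior of $\D$ with the following properties.
\begin{enumerate}
\item[(a)] On $\D\setminus\{H_*\}$ every $G_g$ is holomorphic and $dT/dH\neq0$.
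\item[(b)] Over $H_*$ there is a point $P_*$ of $V$ with $s=0$, at which $u$ and
$r$ are nonzero. For a suitable sign of $r$ we have $S_+=0$, $S_-\neq0$ and
$S'(y_+)\neq0$ at $P_*$.
\end{enumerate}
\end{lemma}

\pf Substituting $X=\frac12(k+1)+(1-k)/(6H)$ turns (\ref{curve}) into
\begin{equation}\label{kH}
12H(3H-1)\,k^2+4(9H^2+6H-1)\,k+(3H+1)^2=0 .
\end{equation}
The discriminant is $16\big((1-3H)^3+108H^3\big)$. It has no zero on $\D$,
because $|H^{-1}-3|\leq\frac94$ there. So our branch
\begin{equation}\label{branch}
k=-\frac{9H^2+6H-1+\sqrt{(1-3H)^3+108H^3}}{6H(3H-1)}
\end{equation}
is holomorphic on $\D$. At $H=1$ the assertions follow from
Theorem~\ref{T:main}, since $H=1+40T+\cdots$.

For $k=0$, $1$ and $-2$, the left side of (\ref{kH}) equals $(3H+1)^2$,
$3(9H-1)(3H+1)$ and $9(9H-1)(H-1)$. So $k$ avoids these three values on
$\D\setminus\{1\}$. It follows that $X$, $E$ and $T$ are finite and nonzero
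there. Choose $u$ with $u^6=64T$, and define $w=u^2E$, $\beta=X/w$ and $c$ by
(\ref{c}). These satisfy (\ref{e1})--(\ref{e3}). They therefore give a point of
$V$ with $s=0$, which depends holomorphically on $H$, locally.

By (\ref{S}), $J$ vanishes at this point exactly when $y^2+wy+\beta$ and
$y^2-2wy+c$ have a common root. Their resultant is
\[
(c-\beta)^2+3w^2(c+2\beta)=\frac{9\beta^2}{(k+2)^2}\,(2k^3+6k^2+1).
\]
The roots of the cubic are $k_*=-1-2^{1/3}-2^{-1/3}\approx-3.0536$ and
$k\approx0.0268\pm0.4038\,i$. Solving (\ref{kH}) for $H$ gives
$H\approx0.6806$ and $0.0827$ for $k=k_*$. For the other two roots it gives
$H\approx0.068\pm0.124\,i$ and $-0.783\pm0.244\,i$. Only the first of these six
values lies in $\D$. We call it $H_*$; at this point (\ref{branch}) takes the
value $k_*$.

At the other points $J\neq0$. There $G_g$ is holomorphic by
Proposition~\ref{P:ring}, and $u$ is a local coordinate on the curve $s=0$ in
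$V$. So is $H=-u^2R$, since it has a local holomorphic section. This proves (a).

Over $H_*$ we have $R=-H/u^2\neq0$, so $y_+\neq y_-$. The two quadratics are
different because $w\neq0$. Hence they have exactly one common root, which we
take to be $y_+$. It is a simple root of $y^2+wy+\beta$, since
$w^2-4\beta=\beta(k_*-4)\neq0$. This proves (b). \epf

Let $T_*=T(H_*)$. By (a), $T$ decreases from $0$ to $T_*\approx-0.003411$ as $H$
decreases from $1$ to $H_*$. Put $\tau=(1-T/T_*)^{1/2}$, positive on this
interval. The next lemma is a form of the double scaling limit of matrix models
(cf.\ \cite{dgz}).

\begin{lemma}\label{L:local}
Near $H_*$ the function $\tau$ is a local coordinate, and there is a constant
$K>0$ such that
\[
G_0=G_0(T_*)-K\tau+O(\tau^2),\qquad
G_g=-K\Big(\frac{36}{K}\Big)^g\nu_g\,\tau^{1-5g}\,\big(1+O(\tau)\big)\quad(g\geq1).
\]
\end{lemma}

\pf We work on $V$ near $P_*$, with coordinates $y_+$ and $y_-$. Equation
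(\ref{jac}) becomes
\begin{equation}\label{riem}
ds\pm r\,du=\pm\,r\,S_\pm\,dy_\pm .
\end{equation}
Denote $\partial/\partial y_+$ by a dot. From
$A^{-2}=(\zeta-y_+)(\zeta-y_-)$ we get
\[
\dot w=\tfrac12,\qquad \dot R=r,\qquad \dot A=\frac{A}{2(\zeta-y_+)},\qquad
\dot B=r\dot A .
\]
Put $\delta=S_+$ and $\mu=\dot\delta=\frac32S'(y_+)$. By Lemma~\ref{L:disc}\,(b),
$\mu\neq0$, so $\delta=0$ is a smooth curve. All orders of poles below are taken
along this curve. By (\ref{riem}) we have
$\partial_sy_\pm=\pm1/(rS_\pm)$. Thus, for holomorphic $f$,
\begin{equation}\label{ds}
\partial_s(f\delta^n)=n\,\frac{\mu}{r}\,f\,\delta^{n-2}+O(\delta^{n-1}).
\end{equation}

Let $U=U_0=(w,R,A,B)$ and $U_g=(w_g,R_g,A_g,B_g)$. Put $\alpha_0=y_+$ and
$\alpha_g=w_g+R_g/(2r)$. We claim that for $g\geq1$
\begin{equation}\label{claim}
\alpha_g=O(\delta^{1-5g}),\qquad U_g=\alpha_g\,\dot U+O(\delta^{2-5g}).
\end{equation}
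Assume this in lower genus. Then $\partial_s^lU_i$ has a pole of order at most
$5i-1+2l$ whenever $i<g$ and $(i,l)\neq(0,0)$. Each term of $\varphi$ or $\psi$
in (\ref{lin}) is a holomorphic function times a product of $e\geq1$ such
factors. If the product contains $2h$ derivatives in all, its genera add up to
$g-h$, and $e+h\geq2$. Its pole has order at most $5(g-h)-e+4h=5g-e-h$. So
$\varphi$ and $\psi$ have poles of order at most $5g-2$, and only the terms with
$(e,h)=(2,0)$ or $(1,1)$ can reach this order.

The first two equations of (\ref{lin}) imply
\[
(\zeta-y_\pm)(B_g\pm rA_g)=A\big(\tfrac12R_g\pm rw_g\big)+\frac{\psi}{2A}\mp r\varphi .
\]
Divide by $\zeta-y_\pm$ and average. Since $\av{A_g}=\av{B_g}=0$, we obtain
\begin{equation}\label{proj}
S_\pm\,\big(\tfrac12R_g\pm rw_g\big)
=\Big\langle\frac{\pm r\varphi-\psi/(2A)}{\zeta-y_\pm}\Big\rangle .
\end{equation}
As $S_+=\delta$ and $S_-\neq0$, this gives $\alpha_g=O(\delta^{1-5g})$ and
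$\frac12R_g-rw_g=O(\delta^{2-5g})$. Together with (\ref{Ag}), it proves
(\ref{claim}).

Now put $\Theta=\partial_s^2\alpha_{g-1}$ and
$\Sigma=\sum_{0<i<g}\alpha_i\alpha_{g-i}$. Modulo $O(\delta^{3-5g})$, equations
(\ref{r1}) and (\ref{r2}) give
\begin{align*}
\varphi&\equiv-\tfrac12\dot B\,\Theta-\dot w\dot A\,\Sigma
=-\tfrac12\dot A\,(r\Theta+\Sigma),\\
\psi&\equiv RA\dot A\,\Theta+(R\dot A^2+2A\dot A\dot R-\dot B^2)\,\Sigma
=A\dot A\,(r^2\Theta+2r\Sigma).
\end{align*}
Since $\av{\dot A/(\zeta-y_+)}=\mu/3$, the upper sign in (\ref{proj}) yields
\[
\delta\,\alpha_g\equiv-\tfrac13\mu r\,\Theta-\tfrac12\mu\,\Sigma .
\]
For $g\geq1$ let $\lambda_g$ be the restriction of $\delta^{5g-1}\alpha_g$ to
$\delta=0$, and put $\lambda_0=1/\mu$. By (\ref{ds}) and
$\partial_s\alpha_0=1/(r\delta)$,
\[
\lambda_g=-\frac{\mu^3}{3r}\,(5g-4)(5g-6)\,\lambda_{g-1}
-\frac\mu2\sum_{0<i<g}\lambda_i\lambda_{g-i}.
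\]
Comparing with (\ref{PI}), we find $\lambda_g=\nu_g\,(-16\mu^3/r)^g/\mu$.

Finally we restrict to $s=0$. There (\ref{riem}) gives $du=\delta\,dy_+$ and
$dy_-=(\delta/S_-)\,dy_+$. So $\delta$ is a local coordinate on this curve, and
\[
u-u(P_*)=\frac{\delta^2}{2\mu}+O(\delta^3),\qquad
R-R(P_*)=\frac{r\delta}{\mu}+O(\delta^2).
\]
In the coefficients, here and below, $u,r,R,\mu$ denote the values at $P_*$.
Since $T=(u/2)^6$, we have $\delta=\theta\tau+O(\tau^2)$ with
$\theta^2=-\mu u/3$. By (\ref{GR}), the formula for $G_0$ holds with
\begin{equation}\label{K}
K=-\frac{u^2r\theta}{4\mu},\qquad K^2=-\frac{u^5R}{48\,\mu}.
\end{equation}
In particular $H$ and $\tau$ are both local coordinates. We have $K>0$ because
$G_0=\frac14(1-H)$ increases along the real interval as $T$ approaches $T_*$.
For $g\geq1$, the leading term of $G_g$ is
\[
\tfrac14u^2r\,\lambda_g\,(\theta\tau)^{1-5g}
=-K\Big(\frac{-16\mu^3}{r\theta^5}\Big)^g\nu_g\,\tau^{1-5g}.
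\]
Since $K\cdot(-16\mu^3)/(r\theta^5)=4u^2\mu^2/\theta^4=36$, the lemma follows.
\epf

\noindent{\bf Proof of Theorem~\ref{T:asy}. }
By Lemmas~\ref{L:disc} and \ref{L:local}, the series $G_0$ continues
analytically along the interval $(T_*,0]$ and is singular at $T_*$. By
Lemma~\ref{L:sign}, $G_0(-x)$ has nonnegative coefficients. Pringsheim's theorem
then shows that its radius of convergence is $|T_*|$. By monotone convergence,
the series converges absolutely on $|T|\leq|T_*|$, and
$|G_0|\leq\frac14(1-H_*)$ there.

It follows that $H(T)=1-4G_0(T)$ maps this closed disc continuously into $\D$,
and that it is a right inverse of the function $T$ on $\D$. In particular
$H(T)\neq H_*$ unless $T=T_*$. By Lemma~\ref{L:disc}\,(a), every $G_g$ is
therefore analytic at each point of the closed disc other than $T_*$. Near $T_*$
it is a Laurent series in $\tau$, by Lemma~\ref{L:local}. The transfer theorem
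\cite[Chapter VI]{fs} now gives, for all $g\geq0$,
\[
36\,m^2\,h_{g,m}\sim-K\Big(\frac{36}{K}\Big)^g
\frac{\nu_g}{\Gamma\big(\frac{5g-1}2\big)}\;m^{(5g-3)/2}\;T_*^{-m}.
\]
Put $m=2n$ and multiply by $2^{2g-1}$, as in Lemma~\ref{L:j}. This proves the
theorem with
\begin{equation}\label{const}
\rho=T_*^{-2},\qquad \gamma=\frac{1152\sqrt2}{K}.
\end{equation}
Here $T_*$ is the value of (\ref{T}) at $k=k_*$ and at the root
$X\approx-0.03409$ of (\ref{curve}). The constant $K\approx0.0981$ is given by
(\ref{K}), where $\mu=\frac32u(2y_++w)/(1-y_+^3)$ and $y_+=(c-\beta)/(3w)$. All
these numbers are algebraic. \epf


\end{document}
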